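\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mbf}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Conf}{\mathbf{Vec}}
\newcommand{\Cb}{\overline{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{The $K$-Theory of Matroid Hopf Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The structures of a commutative Hopf monoid, together with their minors, form a category whose homotopy groups are a form of algebraic $K$-theory. We show that the higher $K$-groups of the Hopf monoid of matroids are exactly the stable homotopy groups of spheres. For vector configurations over a field, the only additional summand is Quillen's $K$-theory of the field.

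Our main result is that in positive degrees the Hopf monoid of graphic matroids has the same rational $K$-theory as the ring of integers. A basis is given by the wheels with an odd number of spokes.
\end{abstract}

\maketitle

\section{Introduction}

A Hopf monoid records how the members of a combinatorial family are put together and taken apart, and one of the first things to ask of it is a description of its primitives. Crapo and Schmitt \cite{CS} gave one for matroids, using their free product and M\"obius inversion in the weak order. They suggested that this method belongs to a general theory. Sanchez \cite{San} developed such a theory for Hopf monoids whose comultiplication is part of a Galois connection. His results are most complete in the commutative and cocommutative case.

Matroids are not cocommutative. A label can be removed in two ways, by deletion or by contraction, and so a structure on $n$ labels behaves like an $n$-dimensional cube whose faces are its minors. The \textbf{minor category} $Q\mbf H$ of a commutative Hopf monoid $\mbf H$ records how these cubes fit together. The \textbf{$K$-groups} of $\mbf H$ are the homotopy groups
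\[ K_n(\mbf H)=\pi_{n+1}(BQ\mbf H) \]
of its classifying space. In the cocommutative case, the rational $K$-groups are the sign-isotypic parts of the spaces of primitives calculated in \cite{San}. In general they are the homology groups of a complex spanned by the indecomposable structures.

For the Hopf monoid $\Mat$ of matroids, these groups were introduced by Eppolito, Jun, and Szczesny \cite{EJS}. They proved that $K_0(\Mat)=\Z^2$ and that $K_n(\Mat)$ contains the stable homotopy group of spheres $\pi_n^s$. Two questions arise. What else do these groups contain? And what happens for families, such as the graphic matroids, that are not closed under the free product?

The free product with a single element is enough to answer the first question. The same argument applies to the Hopf monoid $\Conf_F$ of vector configurations over a field $F$.

\begin{theorem}\label{thm:intro1}
For $n\geq 1$ we have $K_n(\Mat)\cong\pi_n^s$. For every field $F$ and every $n\geq0$ we have
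\[ K_n(\Conf_F)\cong \pi_n^s\oplus K_n(F). \]
\end{theorem}

In particular, the higher $K$-groups of $\Mat$ are finite. The submonoid $\Gr$ of graphic matroids behaves very differently. By a theorem of Borel \cite{Bor}, for $n\geq1$ the space $K_n(\Z)\otimes\Q$ is one-dimensional if $n=5,9,13,\dots$ and is zero otherwise. For $n\geq2$ it agrees with $K_n(\Q)\otimes\Q$. Our main theorem says that deletion and contraction of graphic matroids produce these classes and no others. Let $W_r$ be the matroid of the wheel with $r$ spokes.

\begin{theorem}\label{thm:main}
For every $n\geq1$,
\[ K_n(\Gr)\otimes\Q\;\cong\;K_n(\Z)\otimes\Q. \]
For $n\geq 2$ the isomorphism is induced by sending a graph to its configuration of incidence vectors. For odd $r\geq3$, the space $K_{2r-1}(\Gr)\otimes\Q$ is spanned by $W_r$.
\end{theorem}

Several earlier results lie close to this one. Chain complexes of matroids go back to Alekseyevskaya, Borovik, Gelfand, and White \cite{ABGW}. Bruce, Bucciarelli, and Zacovic \cite{BBZ} studied their Hopf structure and proved acyclicity results. Their computations with regular matroids led them to a conjectural description in terms of odd wheels. On the side of graphs, Khoroshkin, Willwacher, and \v{Z}ivkovi\'c \cite{KWZ} studied a second differential on Kontsevich's graph complex, and Willwacher \cite{Wil} reduced that complex to $3$-connected graphs. Brown, Chan, Galatius, and Payne \cite{BCGP} compared a spectral sequence for graphs with Quillen's spectral sequence for $K(\Z)$. The homotopy types of the complexes of labelled graphs that are not $2$-connected or not $3$-connected were found in \cite{BBLSW} and \cite{Jon}, and our cancellations use the technique of those papers. To detect the wheels we use Brown's canonical integrals \cite{Bro} and their evaluation by Brown and Schnetz \cite{BS}. That evaluation and Borel's theorem are the two deep inputs to the proof. We do not determine the torsion of $K_n(\Gr)$, and we do not settle the case of regular matroids.

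In Section 2, we define the $K$-groups and express them rationally through the signed Fock functor. In Section 3, we prove Theorem \ref{thm:intro1}. In Section 4, we prove Theorem \ref{thm:main}. Section 5 treats further examples and compares our setting with adjoint pairs.

\section{The $K$-Theory of a Hopf Monoid}

Homology is taken with rational coefficients throughout. We refer to \cite{AM} for Hopf monoids and to \cite{Ox} for matroids.

\subsection{Hopf Monoid Background}
All of our Hopf monoids are connected commutative set Hopf monoids. Thus $\mbf H$ assigns to each finite set $I$ a set $\mbf H[I]$, possibly infinite, and $\mbf H[\emptyset]$ is a point. We write the multiplication as $x\cdot y$ and the comultiplication as
\[ \Delta_{S,T}(x)=(x|S,\;x/S). \]
For $x\in\mbf H[I]$ and $D\subseteq I$, put $x\setminus D=x|(I-D)$. By coassociativity, deletions and contractions of disjoint sets can be performed in any order. A structure on a nonempty set is \textbf{indecomposable} if it is not a product of two structures on nonempty sets.

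\begin{example}
We will follow four Hopf monoids. The first is $\mbf E$, which has one structure on each set. The second is $\Mat$, with direct sum, restriction, and contraction. Its indecomposables are the connected matroids. The third is the submonoid $\Gr$ of graphic matroids.

The fourth is $\Conf_F$. A structure $x\in\Conf_F[I]$ is a subspace $L\subseteq F^I$, which we regard as the space of relations of the spanning configuration $(v_e)_{e\in I}$ in $V(x)=F^I/L$. The product is the direct sum. The relation space of $x|S$ is $L\cap F^S$, and that of $x/S$ is the projection of $L$ to $F^{I-S}$.
\end{example}

\subsection{The Minor Category}
Let $Q\mbf E$ be the category whose objects are the finite sets, and in which a morphism $J\to I$ is an injection together with a splitting $C\sqcup D$ of the complement of its image. Morphisms are composed by taking the union of the sets $C$ and the union of the sets $D$.

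\begin{definition}
A \textbf{minor system} is a contravariant functor $X$ from $Q\mbf E$ to sets. We write the action of a morphism as $x\mapsto x/C\setminus D$. The \textbf{minor category} $QX$ has as objects the pairs $(I,x)$ with $x\in X[I]$. A morphism $(J,y)\to(I,x)$ is a morphism $J\to I$ of $Q\mbf E$ such that $y=x/C\setminus D$.
\end{definition}

Every Hopf monoid $\mbf H$ is a minor system, and we put $K_n(\mbf H)=\pi_{n+1}(BQ\mbf H)$. The category $Q\mbf H$ is Quillen's $Q$-construction \cite{Qui}, with restrictions as subobjects and contractions as quotients. For matroids this is the structure used in \cite{EJS}. In this language the Barratt--Priddy--Quillen theorem reads $K_n(\mbf E)=\pi_n^s$; see \cite{CLS}.

The product makes $Q\mbf H$ symmetric monoidal, and every object receives a morphism from the empty structure. Hence $BQ\mbf H$ is a connected $H$-space, associative and commutative up to homotopy.

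\subsection{The Minor Complex}
Define the \textbf{minor complex} by
\[ C_n(\mbf H)=\bigl(\Q\mbf H[\{1,\dots,n\}]\otimes\sgn\bigr)_{S_n},\qquad
d[x]=\sum_{i=1}^n(-1)^{i-1}\bigl([x/i]-[x\setminus i]\bigr), \]
where the remaining labels keep their order. We have $[x]=0$ exactly when some automorphism of $x$ is an odd permutation of the labels.

The space $C=C(\mbf H)$ is the image of $\mbf H$ under the signed Fock functor of \cite{AM}. It is a connected graded commutative Hopf algebra with comultiplication $\Delta[x]=\sum_S\pm[x|S]\otimes[x/S]$. The map $d$ is a derivation, by the compatibility axiom. It is also a coderivation, because $d=(\alpha\otimes1-1\otimes\alpha)\Delta$ with the Koszul sign rule, where $\alpha$ is the functional that sends each structure on one label to $1$. Let $\Cb(\mbf H)=C_{>0}/C_{>0}^2$. This complex has one basis element for each isomorphism class of indecomposable structures with no odd automorphism.

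\begin{proposition}\label{prop:complex}
There are natural isomorphisms
\[ H_*(BQ\mbf H)\cong H_*(C(\mbf H))\qquad\text{and}\qquad K_n(\mbf H)\otimes\Q\cong H_{n+1}(\Cb(\mbf H)). \]
\end{proposition}

\begin{proof}
The homology of a category is obtained by applying the derived functors of the colimit to the constant functor $\Q$ \cite[\S1]{Qui}. Let $P_*(I,x)$ be the cellular chain complex of the cube $[0,1]^I$. A morphism acts as the inclusion of the face with coordinates $1$ on $C$ and $0$ on $D$. Cubes are contractible, so $P_*$ is a resolution of $\Q$.

An $n$-face of the cube with an ordering of its free coordinates is the same thing as a morphism from an object with label set $\{1,\dots,n\}$. Hence
\[ P_n=\Bigl(\bigoplus_{y\in\mbf H[\{1,\dots,n\}]}\Q\Hom(y,-)\otimes\sgn\Bigr)_{S_n}. \]
This is a summand of a sum of representable functors, so it is projective, and its colimit is $C_n(\mbf H)$. The boundary of the cube induces $d$. This gives the first isomorphism. It is multiplicative because $P_*(x\cdot y)=P_*(x)\otimes P_*(y)$.

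Since $C$ is commutative, the convolution logarithm of the identity vanishes on $C_{>0}^2$ and gives a section $\Cb\to C_{>0}$ of the quotient map. This section is a chain map, because it is built from the multiplication and the comultiplication. By Leray's theorem \cite[\S7]{MM}, it extends to an isomorphism from the free graded commutative algebra $\Sym(\Cb)$ onto $C$. Therefore $H_*(C)\cong\Sym H_*(\Cb)$, and $H_*(\Cb)$ is the space of indecomposables of $H_*(BQ\mbf H)$. For a connected homotopy commutative and associative $H$-space, the indecomposables of the homology are the rational homotopy groups \cite[Appendix]{MM}.
\end{proof}

\begin{example}\label{ex:wheel}
Exchanging two elements of a matroid that are parallel, or in series, is an odd automorphism. Every edge of a wheel lies in a triangle and meets a vertex of degree three. So $W_r/e$ has a parallel pair and $W_r\setminus e$ has a series pair, for every $e$. Hence $d[W_r]=0$ in $C(\Gr)$.
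\end{example}

\section{Extension Rules}

\subsection{Main Definition and Result}
A Galois connection gives a homotopy equivalence because its unit and counit are natural transformations. We only need the natural transformations, and they come from a coherent way of adding one label.

\begin{definition}
An \textbf{extension rule} on a minor system $X$ is a family of maps $X[I]\to X[I\sqcup\{*\}]$, written $x\mapsto x^+$, which commutes with relabelling, deleting, and contracting elements of $I$, and which satisfies $x^+\setminus *=x$. Its \textbf{truncation} is the map $\tau(x)=x^+/*$.
\end{definition}

\begin{lemma}\label{lem:extension}
Suppose that some finite composite of truncations of extension rules maps each $X[I]$ onto a single element. Then the forgetful functor $\pi:QX\to Q\mbf E$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
An extension rule and its truncation are endofunctors of $QX$. Deleting $*$ gives a natural morphism $x\to x^+$, and contracting $*$ gives a natural morphism $\tau(x)\to x^+$. So each truncation is homotopic to the identity, and so is the given composite. This composite has the form $s\circ\pi$ for a functor $s$ with $\pi\circ s=\mathrm{id}$.
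\end{proof}

\subsection{Matroids}

\begin{theorem}\label{thm:mat}
There is a homotopy equivalence $BQ\Mat\simeq BQ\mbf E\times S^1$.
\end{theorem}

\begin{proof}
Let $X[I]$ be the set of functions $\rho:2^I\to\Z$ that differ from a matroid rank function by a constant. This is a minor system with $(\rho/C\setminus D)(A)=\rho(A\cup C)$. Let $X_N$ be the subsystem of functions with values in $[-N,N]$. On $X_N$ define
\[ \rho^+(A)=\rho(A),\qquad \rho^+(A\cup *)=\min(\rho(A)+1,N)\qquad(A\subseteq I). \]
This is the free extension if $\rho(I)=N$, and it adds a coloop otherwise. In both cases it is the free product with a matroid on one element, so $\rho^+$ lies in $X_N$. The formula commutes with minors and so defines an extension rule. Its truncation is $\tau(\rho)=\min(\rho+1,N)$, and $\tau^{2N}(\rho)$ is the constant function $N$.

By Lemma \ref{lem:extension}, the map $BQX_N\to BQ\mbf E$ is an equivalence for each $N$. Hence so is $BQX\to BQ\mbf E$. The group $\Z$ acts freely on $BQX$ by adding constants, the quotient is $BQ\Mat$, and the map to $BQ\mbf E$ is invariant. Therefore
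\[ BQ\Mat\simeq BQX\times_{\Z}\R\simeq BQ\mbf E\times S^1. \qedhere \]
\end{proof}

\subsection{Vector Configurations}
Let $QF$ be Quillen's category of finite-dimensional vector spaces over $F$. A morphism $V\to U$ is an isomorphism of $V$ with a subquotient $U_1/U_0$ of $U$, and $K_n(F)=\pi_{n+1}(BQF)$. The span of a minor of $x$ is a subquotient of $V(x)$, so $x\mapsto V(x)$ is a functor $Q\Conf_F\to QF$.

\begin{theorem}\label{thm:vec}
The functor $Q\Conf_F\to Q\mbf E\times QF$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
Fix $U$. A configuration $x$ on $I$ with a morphism $V(x)\to U$ is the same thing as a subspace $U_0\subseteq U$ with an arbitrary family $(v_e)_{e\in I}$ in $U/U_0$. These data form a minor system $X_U$, in which contracting $e$ enlarges $U_0$ by $v_e$. Each $u\in U$ gives an extension rule, namely $v_*=u+U_0$. Its truncation replaces $U_0$ by $U_0+Fu$. Composing these truncations over a basis of $U$ sends everything to the unique structure with $U_0=U$. So $QX_U\to Q\mbf E$ is an equivalence.

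Let $\mc G$ be the category of triples $(x,U,V(x)\to U)$. The projection $\mc G\to Q\Conf_F$ has the left adjoint $x\mapsto(x,V(x),\mathrm{id})$, so both functors are homotopy equivalences. Moreover, $\mc G$ is the Grothendieck construction of the functor $U\mapsto QX_U$, so its classifying space is the homotopy colimit of the spaces $BQX_U$ \cite{Tho}. The objectwise equivalence to the constant functor $Q\mbf E$ therefore induces an equivalence $\mc G\to Q\mbf E\times QF$. Its composite with the left adjoint is the functor in the statement.
\end{proof}

Taking homotopy groups in these two theorems proves Theorem \ref{thm:intro1}.

\section{Graphic Matroids}

Filter $\Cb(\Gr)$ by rank, and let $D_r$ be the graded piece of rank $r$. A connected matroid with at least two elements has no loops or coloops, so contraction lowers its rank and deletion preserves it. Thus the differential of $D_r$ is, up to sign, the alternating sum of those deletions that remain connected. The complex $D_0$ is spanned by the loop and $D_1$ by the coloop. We have $D_2=0$, since the triangle has an odd automorphism. We first bound the homology of $D_r$ for $r\geq3$, and then show that the wheels attain the bound.

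\subsection{Cancellation}
Let $\mc F$ be a family of subsets of a finite set. Assume that it is \textbf{convex}, meaning that a set lying between two members is a member. Let $\Lambda(\mc F)$ be the complex with basis $\bigwedge_{e\in X}e$ for $X\in\mc F$, graded by $|X|$. Its differential is the alternating sum of those deletions that lie in $\mc F$. Call $\mc F$ a \textbf{cone} if it is closed under adding and removing some fixed element $p$. The following standard lemma is the chain-level form of the usual cancellation in a M\"obius sum.

\begin{lemma}\label{lem:cone}
Let a finite group $\Gamma$ act on the ground set and preserve $\mc F$. Let $f$ be an equivariant order-preserving map from $\mc F$ to a finite poset. Suppose that each fiber of $f$ is either a cone or consists of sets $X$ on which some element of the stabilizer of $X$ acts as an odd permutation. Then the complex of coinvariants $\Lambda(\mc F)_\Gamma$ is acyclic.
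\end{lemma}

\begin{proof}
Filter by the height of $f(X)$. The associated graded complex is the direct sum of the complexes of the fibers. For a cone, the wedge product with $p$ is a contracting homotopy. A fiber of the second kind maps to zero in the coinvariants. Since taking coinvariants is exact over $\Q$, the lemma follows.
\end{proof}

\subsection{Reduction to $3$-Connected Graphs}
From now on, graphs are simple. Let $\mc T_n$ be the family of $3$-connected graphs on $\{1,\dots,n\}$, regarded as sets of edges.

\begin{proposition}\label{prop:reduce}
For $r\geq3$ we have $H_*(D_r)\cong H_*(\Lambda(\mc T_{r+1}))_{S_{r+1}}$.
\end{proposition}

\begin{proof}
Let $V=\F_2^r$. A simple graphic matroid of rank $r$ is represented by a spanning subset of $V-0$, and every isomorphism between two such subsets extends uniquely to an element of $GL(V)$. Hence $D_r$ is the complex of $GL(V)$-coinvariants for the family of connected graphic spanning subsets.

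A \textbf{separation} of a spanning set $X$ is a pair $(A,B)$ of proper subspaces with
\[ A+B=V,\qquad \dim(A\cap B)\leq1,\qquad X\subseteq A\cup B. \]
The set $X$ is connected when it has no separation with $A\cap B=0$, and it is $3$-connected when it has no separation at all. By Whitney's theorem \cite[\S5.3]{Ox}, the $3$-connected graphic matroids of rank $r$ and their isomorphisms correspond to the $3$-connected graphs on $r+1$ vertices and their isomorphisms. So it suffices to show that $\Lambda(\mc N)_{GL(V)}$ is acyclic, where $\mc N$ is the family of connected graphic spanning sets that have a separation.

We apply Lemma \ref{lem:cone} to the map that sends $X$ to its set of separations, ordered by reverse inclusion. Fix a fiber, and among its separations choose $(A,B)$ with $\dim A$ as small as possible. Write $A\cap B=\{0,p\}$, and note that $\dim A\geq2$. For $X$ in the fiber, put $X_A=X-B$ and $X_B=X-A$. The span of $X_A$ contains $p$, since otherwise it would be a complement of $B$ and $X$ would be disconnected. It follows that $X_A$ spans $A$. In the same way $X_B$ spans $B$.

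If $\dim A=2$, then $X_A=\{a,a+p\}$. The linear map that fixes $B$ pointwise and sends $a$ to $a+p$ acts on $X$ as a transposition. So this fiber is of the second kind.

Suppose that $\dim A\geq3$. We show that the fiber is a cone with apex $p$. First, $X_A$ is connected. Otherwise $A=A_1\oplus A_2$ with $X_A\subseteq A_1\cup A_2$, $\dim A_1\geq2$, and $A_2\neq0$. Then $(A_1,A_2+B)$ is a separation of $X$, contrary to the choice of $A$.

Now let $(A',B')$ be a separation of the spanning set $X-p$. We claim that $p\in A'\cup B'$. This is clear if $A$ lies in $A'$ or in $B'$. Otherwise $A\cap A'$ and $A\cap B'$ are proper subspaces of $A$ that cover the connected set $X_A$. Their intersection is then nonzero, so $A'\cap B'\subseteq A$. Since both $X_B$ and $X_A$ have $p$ in their span, we can write
\[ p=y+z=y'+z',\qquad y\in B\cap A',\ z\in B\cap B',\ y'\in A\cap A',\ z'\in A\cap B'. \]
Then $y+y'=z+z'$ lies in $A'\cap B'\subseteq A$, so $y\in A\cap B$. Hence $y=p$ or $z=p$, which proves the claim. Thus $X-p$, $X$, and $X\cup p$ have the same separations, and in particular they are all connected.

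It remains to see that $X\cup p$ is graphic. Choose a minimal subset of $X_B$ with sum $p$, contract all but one of its elements, and delete the rest of $X\cap B$. This exhibits $X_A\cup p$ as a minor of $X$, so it is graphic. The same holds for $X_B\cup p$. Gluing the two graphs along the edge $p$ gives a graph for $X\cup p$.
\end{proof}

\subsection{The Homology of $3$-Connected Graphs}
Let $\mc B_n$ be the family of $2$-connected graphs on $\{1,\dots,n\}$.

\begin{lemma}\label{lem:two}
For $n\geq3$, the homology of $\Lambda(\mc B_n)$ has no nonzero $S_{n-1}$-invariants.
\end{lemma}

\begin{proof}
For $n=3$ the only graph is the triangle, on which a transposition acts by $-1$. Let $n\geq4$, and consider the graphs $G\in\mc B_n$ for which $G-n$ has a cut vertex $w$. Each component of $G-\{n,w\}$ is adjacent to both $n$ and $w$. So there are two internally disjoint paths from $n$ to $w$ that avoid the edge $nw$, and the presence of that edge does not affect $2$-connectivity. By Lemma \ref{lem:cone}, with $f(G)=G-n$ and trivial group, these graphs span an acyclic subcomplex.

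When $G-n$ is $2$-connected, $G$ is $2$-connected exactly if $n$ has at least two neighbors. The quotient complex is therefore the tensor product of $\Lambda(\mc B_{n-1})$ with the complex of subsets of $\{1,\dots,n-1\}$ of size at least two. The homology of the second factor is the kernel of the sum map $\Q^{n-1}\to\Q$. So, up to a shift, $H_*(\Lambda(\mc B_n))$ embeds $S_{n-1}$-equivariantly in $H_*(\Lambda(\mc B_{n-1}))\otimes\Q^{n-1}$. The invariants of this module are the $S_{n-2}$-invariants of $H_*(\Lambda(\mc B_{n-1}))$, and these vanish by induction.
\end{proof}

Let $G$ be $2$-connected. A pair of vertices $\{u,v\}$ is \textbf{separating} if $G-\{u,v\}$ is disconnected. It is \textbf{linked} if there are three internally disjoint paths from $u$ to $v$, each of length at least two. A \textbf{hinge} is a pair that is both separating and linked. A \textbf{dissection} is a polygon together with a set of noncrossing diagonals. A dissection has no linked pair, because $K_{2,3}$ is not outerplanar.

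\begin{lemma}\label{lem:hinge}
Let $G$ be a $2$-connected graph.
\begin{enumerate}
\item If $\{u,v\}$ is a hinge, then adding or removing the edge $uv$ preserves $2$-connectivity, the set of separating pairs, and the set of linked pairs.
\item If $G$ has no hinge, then it is $3$-connected or it is a dissection.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $G^+$ and $G^-$ be the graphs with and without $uv$. After at most two vertices are removed, either one of $u,v$ is gone or one of the three paths between them survives. So what remains of $G^+$ and of $G^-$ has the same components. This proves the first two assertions.

For the third, let $\{a,b\}\neq\{u,v\}$ be linked in $G^+$, and suppose that one of its three paths uses $uv$. The pair $\{u,v\}$ does not separate $a$ from $b$, so some component $Z$ of $G-\{u,v\}$ contains neither. A path from $a$ to $b$ that meets $Z$ must run from $u$ to $v$ through $Z$. The path that uses $uv$ does not do this. Neither do the other two, because $u$ or $v$ is an interior vertex of the first. Replacing $uv$ by a path through $Z$ shows that $\{a,b\}$ is linked in $G^-$.

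(2) We use induction on the number of vertices. If there is no separating pair, then $G$ is a triangle or is $3$-connected. Let $\{u,v\}$ be separating. It is not linked, so $G-\{u,v\}$ has exactly two components $Z_1,Z_2$, and neither carries two internally disjoint paths from $u$ to $v$. Let $G_i$ be the graph induced on $Z_i\cup\{u,v\}$, with the edge $uv$ added if it is missing. Then $G_i$ is $2$-connected, and by Menger's theorem it is not $3$-connected. A hinge of $G_i$ would be a hinge of $G$, as one sees by replacing $uv$ with the other component. So each $G_i$ is a dissection. The edge $uv$ is a side of it, because $Z_i$ is connected. Gluing the two polygons shows that $G$ is a dissection.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $r\geq3$. If $r$ is even, then $D_r$ is acyclic. If $r$ is odd, then its homology has dimension at most one and lies in degree $2r$.
\end{proposition}

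\begin{proof}
Put $n=r+1$, let $\mc B_n'=\mc B_n-\mc T_n$, and let $\mc O_n\subseteq\mc B_n'$ be the family of dissections. The sides of a dissection are exactly the edges whose removal destroys $2$-connectivity. Hence $\Lambda(\mc O_n)$ is a subcomplex of $\Lambda(\mc B'_n)$, and it is a direct sum over the polygons on $\{1,\dots,n\}$.

On $\mc B_n'-\mc O_n$, consider the order-preserving map that sends a graph to its set of linked pairs together with its set of nonseparating pairs. By Lemma \ref{lem:hinge}, every fiber is a cone. So $\Lambda(\mc O_n)$ and $\Lambda(\mc B_n')$ have the same homology. Now take coinvariants in the exact sequence
\[ 0\to\Lambda(\mc B_n')\to\Lambda(\mc B_n)\to\Lambda(\mc T_n)\to0. \]
Lemma \ref{lem:two} and Proposition \ref{prop:reduce} give
\[ H_m(D_r)\cong H_{m-1}(\Lambda(\mc O_n))_{S_n}. \]

The noncrossing sets of diagonals of an $n$-gon form a simplicial sphere of dimension $n-4$ \cite{Lee}. So each polygon contributes one homology class, the signed sum of its triangulations, in degree $2n-3$. The group $S_n$ is transitive on polygons. Hence the coinvariants have dimension at most one, and they occur for $m=2n-2=2r$.

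Finally, reflect the polygon through a vertex. This fixes the triangulation whose diagonals all meet that vertex. It reverses the order of the $n-1$ edges at the vertex and of the $n-2$ other edges. So it acts on the edges of this triangulation by
\[ \lfloor (n-1)/2\rfloor+\lfloor (n-2)/2\rfloor=n-2 \]
transpositions, and on the homology class by $(-1)^n$. The coinvariants therefore vanish when $n$ is odd.
\end{proof}

\begin{example}
There are three $3$-connected graphs on five vertices, and each has an automorphism that is odd on the edges. Of the seventeen on six vertices, five have no such automorphism. Ignoring isolated vertices, their complements are the empty graph, an edge, the paths with four and five edges, and the pentagon. These five graphs have $15,14,11,10,10$ edges, so $D_5$ has Euler characteristic $1$. The last of them is the wheel with five spokes.
\end{example}

\subsection{The Regulator}
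Fix an odd integer $m\geq3$. Let $x\in\Conf_\R[I]$ have relation space $L$. For $a\in\R_{>0}^I$, let $\Gamma_x(a)$ be the Gram matrix of the form $\sum a_ez_e^2$ in a basis of $L$, and put
\[ \beta(x)=\tr\bigl((\Gamma_x^{-1}d\Gamma_x)^m\bigr). \]
This $m$-form is independent of the basis, and it is closed by the Maurer--Cartan equation. When $L$ is the cycle space of a graph, it is Brown's canonical form \cite{Bro}. For $I=\{1,\dots,m+1\}$ define
\[ R[x]=\int_{\R_{>0}^I/\R_{>0}}\beta(x), \]
where the simplex is oriented by the order of the labels. The next lemma is Brown's convergence theorem and Stokes relation, which we need for all configurations. The functional $R$ is also a version of the Grassmannian polylogarithm \cite{Gon}. We include a proof.

\begin{lemma}\label{lem:regulator}
The integral converges and defines a functional $R$ on $\Cb_{m+1}(\Conf_\R)$ with $R\circ d=0$. It is unchanged when a vector of the configuration is replaced by its negative.
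\end{lemma}

\begin{proof}
The last assertion is clear from the definition. For square matrices put
\[ T(A_1,\dots,A_m)=\sum_{\sigma\in S_m}\sgn(\sigma)\tr(A_{\sigma(1)}\cdots A_{\sigma(m)}). \]
This vanishes if one of the matrices commutes with all the others. Indeed, since $m$ is odd, we may rotate that matrix to the front of each product without changing signs. Rotating the remaining $m-1$ factors then preserves the trace and reverses the sign.

Let $P$ be the orthogonal projection of $\R^I$ onto $\sqrt a\,L$, and let $\delta$ be the diagonal matrix with entries $d\log a_e$. If the columns of $Z$ are a basis of $L$, then $\Gamma_x=Z^{t}aZ$ and $P=\sqrt aZ\Gamma_x^{-1}Z^{t}\sqrt a$. Hence $\beta(x)=\tr((P\delta P)^m)$. By the vanishing just proved, adding a scalar one-form to $\delta$ does not change $\beta(x)$. So the form descends to $\R_{>0}^I/\R_{>0}$.

Compactify this space to the nonnegative part $\Pi_I$ of the permutohedral toric variety in the coordinates $\sqrt{a_e}$. This is a compact manifold with corners. Each ordering $e_1,\dots,e_n$ of $I$ gives a chart with coordinates $t_i=\sqrt{a_{e_i}/a_{e_{i+1}}}\geq0$. Put $S_i=\{e_1,\dots,e_i\}$. The equation $t_i=0$ defines the facet $\Pi_{S_i}\times\Pi_{I-S_i}$.

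In this chart the Pl\"ucker coordinate of $\sqrt a\,L$ indexed by $B$ is a constant times $\prod_i t_i^{|B\cap S_i|}$. Among the nonzero coordinates, the one chosen by the greedy algorithm minimizes all of the exponents at once. Dividing by it shows that $P$ extends smoothly to the chart. On $t_i=0$ the limiting subspace is the direct sum of the rescaled relation spaces of $x|S_i$ and $x/S_i$.

Let $E_i$ be the coordinate projection onto $\R^{S_i}$, and let $A_i=PE_iP$. Normalizing $a_{e_n}=1$ gives $\delta=2\sum_i E_i\,dt_i/t_i$, so
\[ \beta(x)=2^m\sum_{i_1<\dots<i_m}T(A_{i_1},\dots,A_{i_m})\,\frac{dt_{i_1}\wedge\dots\wedge dt_{i_m}}{t_{i_1}\cdots t_{i_m}}. \]
On $t_i=0$ the projection $P$ commutes with $E_i$, so $A_i$ commutes with every $A_j$. Hence each numerator is divisible by its denominator, and $\beta(x)$ is smooth on $\Pi_I$. This proves convergence. It also shows that the pullback of $\beta(x)$ to the facet $\Pi_S\times\Pi_{I-S}$ is $\beta(x|S)+\beta(x/S)$.

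An odd relabelling reverses the orientation, so $R$ is defined on $C_{m+1}$. We have $\beta(y\cdot z)=\beta(y)+\beta(z)$, and $\beta$ vanishes on configurations with at most $m$ labels for reasons of dimension. So $R$ vanishes on products.

Finally, let $|I|=m+2$ and apply Stokes' theorem to $\beta(x)$ on $\Pi_I$. For the same reason of dimension, the only facets that contribute are those with $S=\{e\}$ or $S=I-e$. They contribute $R[x/e]$ and $R[x\setminus e]$. These two facets are opposite, so they appear with opposite signs, and the signs alternate with $e$ as they do for a simplex. The resulting relation is $R(d[x])=0$.
\end{proof}

We use the following evaluation, of which only the nonvanishing matters.

\begin{theorem}[Brown and Schnetz \cite{BS}]\label{thm:BS}
Let $r\geq3$ be odd and let $m=2r-1$. If the relation space of $x$ is the cycle space of the wheel with $r$ spokes, then
\[ R[x]=\pm\, r\binom{2r}{r}\zeta(r). \]
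\end{theorem}

\subsection{Comparison with the Integers}
Let $M$ be a graphic matroid on $\{1,\dots,n\}$. Choose a directed graph with matroid $M$, and let $x_M$ be its configuration of incidence vectors over $\Q$. The relation space of $x_M$ is the cycle space. A totally unimodular representation of a matroid is unique up to a change of basis and the signs of its vectors \cite[\S10.1]{Ox}. Hence
\[ \iota[M]=2^{-n}\sum_{\epsilon\in\{\pm1\}^n}[\epsilon\, x_M] \]
depends only on $M$. Deleting or contracting a vector forgets its sign and commutes with the other sign changes. So $\iota:C(\Gr)\to C(\Conf_\Q)$ is a chain map, and it is clearly multiplicative. By Proposition \ref{prop:complex} and Theorem \ref{thm:vec}, for $n\geq1$ it induces a map
\[ \iota_*:K_n(\Gr)\otimes\Q\longrightarrow K_n(\Conf_\Q)\otimes\Q\cong K_n(\Q)\otimes\Q. \]

\begin{proof}[Proof of Theorem \ref{thm:main}]
The rank filtration is finite in each degree, so
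\[ \dim K_n(\Gr)\otimes\Q\;\leq\;\sum_r\dim H_{n+1}(D_r). \]
Let $n\geq1$. By Proposition \ref{prop:upper}, the right side is zero unless $n=2r-1$ with $r\geq3$ odd, and then it is at most one.

For such $r$, the chain $[W_r]$ is a cycle by Example \ref{ex:wheel}. Extend scalars from $\Q$ to $\R$. By Lemma \ref{lem:regulator} and Theorem \ref{thm:BS}, the functional $R$ vanishes on the boundaries in $\Cb(\Conf_\Q)$ and is nonzero on $\iota[W_r]$. Hence $\iota_*[W_r]\neq0$. So $K_{2r-1}(\Gr)\otimes\Q$ is one-dimensional, it is spanned by $W_r$, and $\iota_*$ is injective on it.

By Borel's theorem, for $n\geq2$ the space $K_n(\Q)\otimes\Q=K_n(\Z)\otimes\Q$ is one-dimensional in exactly these degrees and zero in the others. Thus $\iota_*$ is an isomorphism for $n\geq2$. For $n=1$, both $K_1(\Gr)\otimes\Q$ and $K_1(\Z)\otimes\Q$ are zero.
\end{proof}

Together with the proof of Proposition \ref{prop:complex}, this determines the whole homology ring. If $\ell$ is the loop and $c$ is the coloop, then
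\[ H_*(BQ\Gr)\cong{\textstyle\bigwedge}(\ell,c)\otimes\Q[W_3,W_5,W_7,\dots]. \]

\section{Examples}

\subsection{Self-Adjoint Hopf Monoids and Adjoint Pairs}
Sanchez's self-adjoint Hopf monoids are the commutative and cocommutative ones \cite{San}. For these we have $x/e=x\setminus e$, so $d=0$. The space $K_n(\mbf H)\otimes\Q$ then has a basis indexed by the isomorphism classes of indecomposables on $n+1$ labels with no odd automorphism. In \cite{San}, the inverted basis elements $\omega_x$ with $x$ indecomposable are shown to be a basis of the primitives. So the rational $K$-groups are the sign-isotypic parts of the primitives. This covers set partitions, hypergraphs, simplicial complexes, and graphs labelled by their vertices.

Matroids, on the other hand, do not form an adjoint pair in the sense of \cite{San} for any partial order. After reversing the order if necessary, such a pair would satisfy
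\[ \Delta_{S,T}(x)\leq(y,z)\iff x\leq y\mathbin{\square}z. \]
On the labels $\{1,2\}$, each of the surjections $\Delta_{1,2}$ and $\Delta_{2,1}$ would then pull back four principal ideals to four distinct principal ideals. A set that is pulled back along both maps is a union of rank classes. It is also the preimage of a product set, so it is the class of rank zero, the class of rank two, or everything. These cannot all occur, since the first two force the loop and the coloop to be incomparable. This leaves at least six principal ideals, but there are only five matroids on two labels. All five are graphic, so the same holds for $\Gr$.

\subsection{Representable Matroids}
The proof of Theorem \ref{thm:mat} applies to every Hopf submonoid of $\Mat$ that contains the coloop and is closed under free extension. For instance, the matroids representable over a fixed infinite field have $K_n=\pi_n^s$ for $n\geq1$. In particular, the wheels become boundaries among the matroids representable over $\Q$.

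A binary matroid has a unique relation space over $\F_2$, so binary matroids form the Hopf monoid $\Conf_{\F_2}$. Theorem \ref{thm:vec} and Quillen's calculation for finite fields \cite{QuiF} give
\[ K_{2i-1}=\pi^s_{2i-1}\oplus\Z/(2^i-1),\qquad K_{2i}=\pi^s_{2i}\qquad(i\geq1). \]

\subsection{Cographic and Regular Matroids}
Duality exchanges deletion and contraction, so cographic matroids have the same $K$-groups as graphic matroids. The definition of $\iota$ applies without change to the Hopf monoid $\mbf{Reg}$ of regular matroids. Hence $K_n(\Z)\otimes\Q$ is a direct summand of $K_n(\mbf{Reg})\otimes\Q$ for $n\geq2$, with the odd wheels as a basis. Whether the complementary summand is zero remains open.

\end{document}
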